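\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=1.25in, vmargin=1.5in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Chromatic symmetric functions of regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Stanley's tree isomorphism conjecture for all binary trees. More generally, a tree is determined by its chromatic symmetric function whenever all of its internal vertices, with at most one exception, have the maximum degree. The same conclusion holds for the tree obtained from an arbitrary tree by attaching $a+b\deg(v)\ge1$ leaves to each vertex $v$, provided that $b\ne0$. The excluded case $b=0$ is known to be equivalent to the full conjecture, which remains open. The proofs use degenerations of the power sums that root a tree at its centroid.
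\end{abstract}

\maketitle


\section{Introduction}

The \emph{chromatic symmetric function} of a graph $G=(V,E)$,
\[
X_G \ := \sum_{\substack{\text{proper colorings}\\ c\,:\,V\to\mathbb{Z}_{>0}}} \ \prod_{v\in V}x_{c(v)} \, ,
\]
was introduced by Stanley~\cite{Stanley}, who raised the question now known as the \emph{tree isomorphism conjecture}.

\begin{conjecture}\label{conj:stanley}
Non-isomorphic trees have different chromatic symmetric functions.
\end{conjecture}

A vertex of a tree is \emph{internal} if its degree is at least two. We call a tree \emph{regular} if all internal vertices have the same degree, and \emph{binary} if this degree is three. Our main result settles the conjecture for these trees.

\begin{theorem}\label{thm:main}
Let $T$ be a tree in which every internal vertex, with at most one exception, has the maximum degree. If $G$ is a graph with $X_G=X_T$, then $G\cong T$.
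\end{theorem}

Thus $X_T$ determines every unrooted binary tree, every full $k$-ary tree (here the root is the exception), and the structural formula of every alkane. The proof gives an explicit specialization of $X_T$, one of whose coefficients encodes the \emph{core} of $T$, i.e., the tree formed by its internal vertices.

\begin{example}\label{ex:intro}
There are two binary trees on $10$ vertices and two on $12$ vertices. Up to sign, the coefficients in question are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
order of $T$ & core of $T$ & coefficient \\ \hline\hline
$10$ & path & $(1+y_1)^2$ \\ \hline
$10$ & star & $1+3y_1$ \\ \hline
$12$ & path & $(1+y_1)(1+y_1+2y_2)$ \\ \hline
$12$ & spider with legs $2,1,1$ & $(1+y_1)(1+2y_1)+y_2$ \\ \hline
\end{tabular}
\end{center}
\end{example}

Conjecture~\ref{conj:stanley} has been verified for trees with at most $29$ vertices~\cite{HJ}. It is known for spiders~\cite{MMW}, caterpillars~\cite{AZ,LS}, proper $q$-caterpillars~\cite{ANRS}, trees with exactly two vertices of degree at least three~\cite{WYZ}, and trees of diameter at most five~\cite{ADOZ,GOT}. It is also known for certain trees whose internal vertices can be told apart by their numbers of adjacent leaves~\cite{Zeng,Awan}. We refer to~\cite{BCC,OT} for recent accounts. These results restrict the shape of the tree or rely on distinctive local data. In a regular tree, by contrast, all internal vertices have the same degree, and the core can be any tree of suitable maximum degree. To our knowledge, even the binary case was open.

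The conjecture also motivates the study of $q$-chromatic polynomials by Bajo, Beck, and Vindas-Mel\'endez~\cite{BBV}, which was our starting point. They conjecture that already $X_T(q,q^2,q^3,\dots)$ distinguishes trees; Loehr and Warrington~\cite{LW} make a similar conjecture for a finite principal specialization. We use other specializations, and we do not settle these conjectures or Conjecture~\ref{conj:stanley} in general.

Our second result comes close to the general case in a different sense. Given a tree $H$ and integers $a,b$, let $H[a,b]$ be the tree obtained by attaching $a+b\deg_H(v)$ new leaves to each vertex $v$ of~$H$.

\begin{theorem}\label{thm:affine}
Let $H$ be a tree with at least three vertices, and let $a,b$ be integers such that $b\ne0$ and $a+b\deg_H(v)\ge1$ for all $v$. If $G$ is a graph with $X_G=X_{H[a,b]}$, then $G\cong H[a,b]$.
\end{theorem}

Orellana and Tomba~\cite{OT} recently proved that, for any fixed $a\ge1$, the conjecture for the trees $H[a,0]$ is equivalent to the conjecture for all trees. So Theorem~\ref{thm:affine} covers every value of $b$ except the one that is equivalent to Conjecture~\ref{conj:stanley}.

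Rooted trees are much easier to distinguish: many recursively defined polynomials do so, by irreducibility and unique factorization~\cite{GM,AMZ,Liu,LW}. It is also a familiar idea to work from the centroid~\cite{OS,LS}. The difficulty is to extract a rooted invariant from $X_T$, whose power-sum expansion records the orders of the pieces of a tree but not their positions. For the trees considered here, the numbers of leaves and of internal vertices in a piece determine how many edges leave it. We compare these two numbers by degenerating the power sums. In the limit, the pieces attached by a single edge receive variables of their own, and setting the variables of the large pieces to zero roots the tree at its centroid.

Section~\ref{sec:cores} expands $X_T$ over the core. Section~\ref{sec:affine} proves Theorem~\ref{thm:affine}, which shows the method in its simplest form. Regular trees may have internal vertices without adjacent leaves, and they lead to a rooted-tree polynomial that is often reducible. We study it in Section~\ref{sec:rooted} and prove Theorem~\ref{thm:main} in Section~\ref{sec:regular}.


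\section{Cores and Power Sums}\label{sec:cores}

We use two results from the literature. The first is Stanley's expansion~\cite[Theorem~2.5]{Stanley}
\begin{equation}\label{eq:stanley}
X_G \ = \ \sum_{A\subseteq E}(-1)^{|A|}\prod_{C}p_{|C|} \, ,
\end{equation}
where $C$ runs over the components of $(V,A)$ and $p_k$ is the $k$th power sum. The second, due to Martin, Morin, and Wagner~\cite{MMW}, says that the chromatic symmetric function of a tree determines its degree sequence. Moreover, $X_G$ determines the chromatic polynomial, and hence whether $G$ is a tree. So in both of our theorems we may assume that $G$ is a tree with the right degree sequence.

Let $T$ be a tree with at least three vertices. We write $H$ for its core, $N:=|H|$ for the order of $H$, and $L$ for the number of leaves of~$T$. For a (nonempty) subtree $C$ of $H$, let $l(C)$ be the number of leaves of $T$ adjacent to $C$, and let $\partial C$ be the number of edges of $H$ with exactly one endpoint in~$C$. Then
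\begin{equation}\label{eq:handshake}
\sum_{v\in C}\deg_H(v) \ = \ 2|C|-2+\partial C \, .
\end{equation}
We call $C$ a \emph{limb} if $\partial C=1$. Let $\Pi(H)$ be the set of partitions of the vertices of $H$ into subtrees, which we call \emph{blocks}.

Given a commutative $\QQ$-algebra $R$ and an $R$-linear map $\varphi:zR[z]\to R$, let $X_T[\varphi]\in R$ be the image of $X_T$ under the ring homomorphism $p_k\mapsto\varphi(z^k)$. The following is a variant of the expansion over the core in~\cite{ADOZ}.

\begin{lemma}\label{lem:core}
For every such $\varphi$,
\[
X_T[\varphi] \ = \sum_{\pi\in\Pi(H)}(-1)^{N-|\pi|}\prod_{C\in\pi}\varphi\Bigl(z^{|C|}\bigl(\varphi(z)-z\bigr)^{l(C)}\Bigr) \, .
\]
\end{lemma}

\begin{proof}
In~\eqref{eq:stanley}, first choose the edges of $A$ that lie in $H$. They correspond to a partition $\pi\in\Pi(H)$, and there are $N-|\pi|$ of them. Summing over the leaf edges at a block $C$ then gives
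$\sum_j(-1)^j\binom{l(C)}{j}\,p_{|C|+j}\,p_1^{\,l(C)-j}$, whose image is the stated factor.
\end{proof}

The \emph{branches} of a rooted tree $S$ are the components left after deleting the root, each rooted at its neighbor of the root. We write $S_v$ for the rooted tree formed by a vertex $v$ and its descendants. Products and sums over branches count them with multiplicity.

Recall that exactly one of the following holds. Either $H$ has a vertex, necessarily unique, whose branches all have order less than $N/2$; or $H$ has an edge, necessarily unique, that splits it into two \emph{halves} of order $N/2$, which we root at the endpoints of this edge. That vertex, or either endpoint of that edge, is a \emph{centroid}. Every limb containing a centroid has order at least $N/2$.


\section{Trees with Attached Leaves}\label{sec:affine}

Let $y_1,y_2,\dots$ be indeterminates, and define
\[
F_H \ := \ \sum_{C}\ \prod_{S}y_{|S|} \, ,
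\]
where $C$ runs over the subtrees of $H$ and $S$ over the components of $H-C$.

\begin{lemma}\label{lem:F}
The polynomial $F_H$ distinguishes trees of order $N$.
\end{lemma}

\begin{proof}
For a rooted tree $S$, define $f_S:=y_{|S|}+\prod_Bf_B$, where $B$ runs over the branches of $S$. This polynomial has constant term $1$, and it is irreducible because it is monic of degree one in its last variable $y_{|S|}$. By unique factorization and induction, $f_S$ determines $S$.

Set $y_k=0$ for $k>N/2$. Then only subtrees $C$ containing a centroid contribute to $F_H$. If the centroid is unique, we obtain the product of $f_B$ over its branches $B$, which does not involve $y_{N/2}$. If $H$ has halves $A$ and $B$, we obtain $f_Af_B-y_{N/2}^2$, which does. In either case unique factorization recovers~$H$.
\end{proof}

Now let $T=H[a,b]$ be as in Theorem~\ref{thm:affine}, so that $H$ is the core of $T$, and put $\gamma:=a+2b$. Since $H$ has a vertex of degree one and a vertex of degree at least two, we have $\gamma\ge1$. By~\eqref{eq:handshake},
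\begin{equation}\label{eq:affine}
l(C) \ = \ \gamma|C|+b\,(\partial C-2) \, .
\end{equation}

Write $w:=1-z$. Any linear map $\psi:zwR[z]\to R$ extends uniquely to a map $\varphi$ on $zR[z]$ with $\varphi(z)=1$. For a tree in which every internal vertex is adjacent to a leaf, Lemma~\ref{lem:core} then reads
\begin{equation}\label{eq:proper}
X_T[\varphi] \ = \sum_{\pi\in\Pi(H)}(-1)^{N-|\pi|}\prod_{C\in\pi}\psi\bigl(z^{|C|}w^{l(C)}\bigr) \, .
\end{equation}

\begin{lemma}\label{lem:recognize}
If $T'$ is a tree with core $H'$ and $X_{T'}=X_T$, then $T'=H'[a,b]$.
\end{lemma}

\begin{proof}
The trees $T$ and $T'$ have the same $N$ and $L$. First take $\psi(f)=\sigma f(u)$, with indeterminates $\sigma$ and $u$. In Lemma~\ref{lem:core}, every factor has degree at most one in $\sigma$, and a singleton block with no adjacent leaf contributes~$1$. So $\sigma^N$ occurs if and only if every internal vertex is adjacent to a leaf. Hence $T'$ has this property, and~\eqref{eq:proper} applies to it.

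Next take $\psi(f)=\sigma_1f(u_1)+\sigma_2f(u_2)$. The coefficient of $\sigma_1\sigma_2$ in~\eqref{eq:proper} is
\[
(-1)^Nu_2^N(1-u_2)^L\sum_{\text{limbs }S}\left(\frac{u_1}{u_2}\right)^{|S|}\left(\frac{1-u_1}{1-u_2}\right)^{l(S)} .
\]
The two fractions generate the field $\QQ(u_1,u_2)$, so they are algebraically independent. Therefore the limbs of $H$ and of $H'$ give the same pairs $(|S|,l(S))$. By~\eqref{eq:affine}, every limb of $H'$ satisfies $l(S)=\gamma|S|-b$, and $L=\gamma N-2b$. Subtracting from $L$ the contributions of the components of $H'-v$, we see that a vertex $v$ of $H'$ is adjacent to
\[
(\gamma N-2b)-\bigl(\gamma(N-1)-b\deg_{H'}(v)\bigr) \ = \ a+b\deg_{H'}(v)
\]
leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
By Lemmas~\ref{lem:F} and~\ref{lem:recognize}, it suffices to compute $F_H$ from $X_{H[a,b]}$ by a rule depending only on $a$, $b$, and $N$. We work over $R=\QQ[\sigma,\eps,y_1,y_2,\dots]$ and take $\psi(f)=\sigma f(u)+\nu(f)$. The point $u$, the linear map $\nu$, and an additive statistic $e$ are chosen as follows, for $k\ge1$:
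\begin{align*}
b<0:&\qquad u:=1-\eps, &\nu(z^k)&:=-\eps^{\gamma k-b}\,y_k, & e(C)&:=l(C);\\
b>0:&\qquad u:=\eps^\gamma, &\nu(w^k)&:=-\eps^{k+b}\,y_{(k+b)/\gamma}, & e(C)&:=\gamma|C|.
\end{align*}
Here $y_j:=0$ if $j$ is not an integer. In both cases
\[
u^{|C|}(1-u)^{l(C)} \ = \ \eps^{e(C)}\bigl(1+O(\eps)\bigr) \, .
\]
To evaluate $\nu(z^{|C|}w^{l(C)})$, expand in powers of $z$ if $b<0$ and in powers of $w$ if $b>0$. The first term carries the lowest power of $\eps$, with exponent $\gamma|C|-b$ and $l(C)+b$, respectively. By~\eqref{eq:affine}, this exponent equals $e(C)+|b|(\partial C-1)$ in both cases. Hence
\[
\nu\bigl(z^{|C|}w^{l(C)}\bigr) \ = \
\begin{cases}
-\eps^{e(C)}y_{|C|}+O(\eps^{e(C)+1}) & \text{if } \partial C=1,\\
O(\eps^{e(C)+1}) & \text{if } \partial C\ge2.
\end{cases}
\]
The coefficient of $\sigma$ in~\eqref{eq:proper} is a sum over partitions with one distinguished block $C$, where $\nu$ is applied to all other blocks. Such a term contributes to $\eps^{e(H)}$ only if these other blocks are limbs, that is, only if they are the components of $H-C$. Thus the coefficient of $\sigma\eps^{e(H)}$ in $X_T[\varphi]$ is $(-1)^{N-1}F_H$.
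\end{proof}


\section{A Polynomial for Rooted Trees}\label{sec:rooted}

For a rooted tree $S$ we define, recursively,
\begin{equation}\label{eq:defh}
P_S \ := \ \prod_Bh_B \, ,\qquad
g_S \ := \ 1+\sum_B\frac{y_{|B|}}{h_B} \, ,\qquad
h_S \ := \ g_SP_S \, ,
\end{equation}
where $B$ runs over the branches of $S$. Let $\mu(S)$ be the largest order of a branch, with $\mu(S)=0$ for the one-vertex tree. Then $h_S$ is a polynomial in $y_1,\dots,y_{\mu(S)}$ with constant term $1$, and
\begin{equation}\label{eq:hprod}
h_S \ = \ \prod_{v\in S}g_{S_v} \, .
\end{equation}

\begin{example}
The one-vertex tree has $h_S=1$, and the two-vertex tree has $h_S=1+y_1$. The path on three vertices gives $1+y_1+y_2$ when rooted at an end and $1+2y_1$ when rooted in the middle. The path on five vertices, rooted in the middle, gives the reducible polynomial $(1+y_1)(1+y_1+2y_2)$.
\end{example}

Let $K_m:=\QQ(y_1,\dots,y_m)$. If $m=\mu(S)\ge1$, then $P_S\in K_{m-1}$, and $g_S$ is a polynomial of degree one in $y_m$ over $K_{m-1}$. Indeed, its leading coefficient is a nonempty sum of terms $1/h_B$, each equal to $1$ at the origin. We denote the root of $g_S$ by $r_S\in K_{m-1}$. As a polynomial in $y_m$, also $h_S$ has $r_S$ as its only root.

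In place of irreducibility, we will show that this root determines $S$. The induction requires a stronger statement. Let $V_m$ be the $\QQ$-span of $1$ and the functions $y_{|B|}/h_B$, where $B$ runs over the isomorphism classes of rooted trees of order at most $m$. Each element of $V_m$ is a polynomial of degree at most one in $y_m$ over $K_{m-1}$.

\begin{theorem}\label{thm:roots}
The following statements hold for every $m\ge1$.
\begin{enumerate}
\item The functions $1/h_B$ with $|B|=m$ are linearly independent over $\QQ$.
\item If $\mu(S)=m$ and $\ell\in V_m$ vanishes at $y_m=r_S$, then $\ell=\ell(0)\,g_S$.
\item If $\mu(S)=\mu(S')=m$ and $r_S=r_{S'}$, then $S\cong S'$.
\end{enumerate}
\end{theorem}

The proof counts poles after setting variables to zero. For a rational function $f$ that is defined at the origin, its \emph{truncation} $f^{[s]}$ is obtained by setting $y_j=0$ for all $j>s$. Truncation maps $V_m$ into $V_s$. Furthermore $g_S^{[s]}=g_{S^{[s]}}$, where $S^{[s]}$ arises from $S$ by deleting the branches of order greater than $s$.

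Let $C$ be a rooted tree with $\mu(C)=s\ge1$, and let $o_C(S)$ be the order of vanishing of $h_S^{[s]}$ at $y_s=r_C$. If~(3) holds for $s$, then by~\eqref{eq:hprod}, $o_C(S)$ counts the vertices $v$ with $(S_v)^{[s]}\cong C$. In particular,
\begin{equation}\label{eq:order}
o_C(C)=1 \qquad\text{and}\qquad o_C(S)=0 \ \text{ if } \ |S|\le|C| \text{ and } S\not\cong C \, .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
We assume all three statements for all smaller values of $m$.

Statement~(1) is trivial for $m=1$. For $m\ge2$, suppose there is a nontrivial linear relation, and choose a tree $B$ occurring in it for which $s=\mu(B)$ is largest. Since $1\le s<m$, statement~(3) for $s$ shows that $1/h_B$ is the only term with a pole at $y_s=r_B$. This contradiction proves~(1).

Comparing the coefficients of $y_m,y_{m-1},\dots$ in turn, we see that the given spanning set of $V_m$ is a basis. So for $\mu(S)\le m$, the function $g_S$ determines the multiplicity of each branch of $S$. Hence (3) follows from~(2), applied to $\ell=g_{S'}$.

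To prove~(2), write $g_S=\alpha+y_m\beta$ and $\ell-\ell(0)g_S=\alpha^*+y_m\beta^*$, where
\[
\alpha=1+\sum_{|C|<m}\alpha_C\frac{y_{|C|}}{h_C} \, ,\quad
\alpha^*=\sum_{|C|<m}\alpha^*_C\frac{y_{|C|}}{h_C} \, ,\quad
\beta=\sum_{|B|=m}\frac{\beta_B}{h_B} \, ,\quad
\beta^*=\sum_{|B|=m}\frac{\beta^*_B}{h_B} \, .
\]
These sums run over isomorphism classes and have rational coefficients. The hypothesis says that $\alpha\beta^*=\alpha^*\beta$, or equivalently,
\begin{equation}\label{eq:relation}
\sum_{|B|=m}\frac{\ell_B}{h_B} \ = \ 0 \, ,\qquad\text{where}\qquad \ell_B:=\beta^*_B\,\alpha-\beta_B\,\alpha^*\in V_{m-1} \, .
\end{equation}
Let $\cA:=\{B:\beta^*_B\ne0\}$. If $\cA$ is empty, then $\beta^*=0$, hence $\alpha^*=0$, and we are done. Suppose that $\cA$ is not empty. Evaluating~\eqref{eq:relation} at the origin gives $\sum_B\beta_B^*=0$, so $\cA$ has at least two members, and in particular $m\ge3$. We derive a contradiction in three steps.

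\smallskip
\emph{Step 1: the branches of the members of $\cA$.}
Let $|B|=m$ and $s=\mu(B)$. Truncate~\eqref{eq:relation} at $s$. By~\eqref{eq:order}, no term other than that of $B$ can have a pole at $y_s=r_B$. So $\ell_B^{[s]}$ vanishes there, and statement~(2) for $s$ gives
\begin{equation}\label{eq:special}
\ell_B^{[\mu(B)]} \ = \ \beta_B^*\,g_B \qquad\text{for every $B$ of order $m$.}
\end{equation}
For $B\in\cA$, put $\theta_B:=-\beta_B/\beta^*_B$. Comparing coefficients in~\eqref{eq:special}, we find that
\begin{equation}\label{eq:mult}
B \text{ has exactly } \ \alpha_C+\theta_B\,\alpha^*_C \ \text{ branches isomorphic to $C$, whenever } |C|\le\mu(B) \, .
\end{equation}
In particular, distinct members of $\cA$ with the same value of $\mu$ have distinct values of $\theta$.

\smallskip
\emph{Step 2: a branch that singles out one member.}
We find a rooted tree $C$ with $|C|\ge2$ such that
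\begin{enumerate}
\item[(a)] each rooted tree of order greater than $|C|$ occurs equally often as a branch in all members of $\cA$;
\item[(b)] one member of $\cA$ has strictly more branches isomorphic to $C$ than any other.
\end{enumerate}
Let $k$ be the largest value of $\mu$ on $\cA$, and let $\cA'$ be the set of members attaining it.

Suppose first that $\cA'=\cA$. Choose $C$ of largest order subject to $|C|\le k$ and $\alpha^*_C\ne0$. It exists by~\eqref{eq:mult}, because $\cA$ has two members, and \eqref{eq:mult} also gives (a) and~(b). Distinct trees of the same order cannot differ only in their numbers of one-vertex branches, so $|C|\ge2$.

Suppose next that $\cA'\ne\cA$, so that $k\ge2$. We choose $C$ of order $k$; then (a) holds, and $C$ is not a branch of any member of $\cA\setminus\cA'$. If $\cA'$ has only one member, let $C$ be any of its branches of order $k$. Otherwise, \eqref{eq:mult} shows that any $C$ of order $k$ with $\alpha_C^*\ne0$ satisfies~(b). Assume that there is no such $C$. Since $\beta^*\in K_k$, truncation gives
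\[
\beta^* \ = \ \frac{(\alpha^*)^{[k]}\,\beta^{[k]}}{\alpha^{[k]}} \, .
\]
Here $(\alpha^*)^{[k]}$ does not involve $y_k$. The denominator $\alpha^{[k]}$ has degree one in $y_k$, by~\eqref{eq:mult} applied to a member of $\cA'$. Finally, $\beta^{[k]}$ has no pole at $y_k=\infty$, being a linear combination of reciprocals of polynomials. So $\beta^*$ vanishes at $y_k=\infty$. But its value there is $\sum_{B\in\cA\setminus\cA'}\beta^*_B/h_B$, which is nonzero by~(1). Hence $C$ exists.

\smallskip
\emph{Step 3: a pole that cannot cancel.}
Let $s:=\mu(C)$, so that $1\le s<m$, and truncate~\eqref{eq:relation} at $s$. If $\mu(B)<s$, the term of $B$ is a polynomial in $y_s$. If $\mu(B)\ge s$, it equals $\beta_B^*/P_B^{[s]}$, by~\eqref{eq:special}. Thus only members of $\cA$ can contribute a pole at $y_s=r_C$. For $B\in\cA$, the order of this pole is the sum of $o_C(D)$ over the branches $D$ of $B$; when $\mu(B)<s$, both quantities are zero. By~\eqref{eq:order} and~(a), this sum is the number of branches of $B$ isomorphic to $C$, plus a nonnegative constant independent of $B$. By~(b), exactly one term has a pole of the highest order, and that order is positive. This contradicts~\eqref{eq:relation}.
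\end{proof}

\begin{corollary}\label{cor:independent}
Let $S_1,\dots,S_n$ be rooted trees of order at least two. Then the product $h_{S_1}\cdots h_{S_n}$ determines the multiset of their isomorphism classes.
\end{corollary}

\begin{proof}
Let $y_m$ be the last variable occurring in the product. The roots of the product in $y_m$, with multiplicity, are the $r_{S_i}$ with $\mu(S_i)=m$. They determine these trees, by Theorem~\ref{thm:roots}. Divide by the corresponding factors and repeat.
\end{proof}


\section{Regular Trees}\label{sec:regular}

Let $T$ be a tree of maximum degree $d\ge3$. Call a limb of its core $H$ \emph{full} if all of its vertices have degree $d$ in $T$. By~\eqref{eq:handshake}, every subtree $C$ of $H$ has $l(C)\le(d-2)|C|+2-\partial C$. Hence
\begin{equation}\label{eq:leafbound}
l(C) \ \le \ (d-2)|C|+1 \quad\text{for } C\ne H,\text{ with equality exactly for the full limbs.}
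\end{equation}
Our first degeneration turns this inequality into an independent weight on the full limbs.

\begin{lemma}\label{lem:first}
Let $m_0=1$, $m_1=0$, $m_2,m_3,\dots$ and $Y_1,Y_2,\dots$ be elements of a commutative $\QQ$-algebra $R$, with $Y_k=0$ for $k\ge N$. Under the specialization
\begin{equation}\label{eq:spec}
p_k \ \longmapsto \ \sum_{j=0}^k\binom kj(-\eps)^j\,m_j \ + \ \eps^{(d-2)k+1}\,Y_k \, ,
\end{equation}
the image of $X_T$ in $R[\eps]$ is $\eps^L\,\Theta+O(\eps^{L+1})$, where
\[
\Theta \ := \sum_{\pi\in\Pi(H)}(-1)^{N-|\pi|}\prod_{C\in\pi}\bigl(m_{l(C)}+Y_C\bigr) \, .
\]
Here $Y_C:=Y_{|C|}$ if $C$ is a full limb, and $Y_C:=0$ otherwise.
\end{lemma}

\begin{proof}
Define $R[\eps]$-linear maps by $M(x^j):=m_j$ and $\nu(z^k):=\eps^{(d-2)k+1}Y_k$. Then \eqref{eq:spec} comes from $\varphi(f):=M\bigl(f(1-\eps x)\bigr)+\nu(f)$, and $\varphi(z)=1+\eps^{d-1}Y_1$. Consider a block $C$ with $i=|C|$ and $l=l(C)$. Its factor in Lemma~\ref{lem:core} is
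\[
M\Bigl((1-\eps x)^i\,(\eps x+\eps^{d-1}Y_1)^l\Bigr) \ + \ \nu\Bigl(z^i\,(1+\eps^{d-1}Y_1-z)^l\Bigr) \, .
\]
Since $d\ge3$, the first summand is $\eps^lm_l+O(\eps^{l+1})$, and the second is $\eps^{(d-2)i+1}\bigl(Y_i+O(\eps)\bigr)$. The second summand is zero if $C=H$, because it involves only values $\nu(z^k)$ with $k\ge N$. By~\eqref{eq:leafbound}, the factor is therefore $\eps^l(m_l+Y_C)+O(\eps^{l+1})$ in all cases. The numbers $l(C)$ in a partition add up to $L$.
\end{proof}

Next we choose the $m_j$ so that $\Theta$ satisfies a scalar recursion. Define Chebyshev polynomials $c_j=c_j(t)$ by
\[
c_{-1}:=-1,\qquad c_0:=0,\qquad c_{j+1}:=t\,c_j-c_{j-1} \, ,
\]
so that $c_j(2\cos\theta)=\sin(j\theta)/\sin\theta$. Fix $t\in R$ and take $m_j:=-c_{j-1}$, which gives $m_0=1$ and $m_1=0$.

\begin{lemma}\label{lem:recursion}
Let $H$ be rooted at a vertex $r$ such that all other vertices of $H$ have degree $d$ in $T$, and such that $Y_C=0$ for every limb $C$ containing $r$. Define recursively
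\begin{equation}\label{eq:eta}
\eta_v \ := \ \sum_{J}c_{\deg_T(v)-1-|J|}\ \prod_{u\in J}\bigl(-Y_{|H_u|}\bigr)\prod_{u\notin J}\eta_u \, ,
\end{equation}
where $u$ runs over the children of $v$ in $H$, and $J$ over all sets of such children. Then $\Theta=(-1)^N\eta_r$.
\end{lemma}

\begin{proof}
In $R[x]/(x^2-tx+1)$ we have $x^j=c_j\,x-c_{j-1}$. So the map $M(x^j)=m_j$ descends to this ring, where it takes the constant term in the basis $1,x$. Define elements of this ring by
\[
Q_v \ := \ x^{l(v)}\prod_uq_u \, ,\qquad q_v \ := \ Q_v-M(Q_v)-Y_{|H_v|}\quad(v\ne r) \, ,
\]
where $u$ runs over the children of $v$.

We claim that $Q_v$ is the sum over $\pi\in\Pi(H_v)$ in which the block $C$ containing $v$ has weight $x^{l(C)}$, and every other block $C$ has weight $-(m_{l(C)}+Y_C)$. This follows by induction, treating each edge $vu$ separately. If the edge lies in a block, we get $Q_u$. If it does not, we get $-M(Q_u)-Y_{|H_u|}$, because $H_u$ is a full limb and is the only limb of $H$ that contains $u$ and is contained in $H_u$. At the root, the hypothesis on $Y_C$ now gives $M(Q_r)=(-1)^{N-1}\Theta$.

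For $v\ne r$, the number of children plus $l(v)$ is $\deg_T(v)-1$. Expanding the product $Q_v$, we see by induction that its coefficient of $x$ is $\eta_v$, so that $q_v=\eta_vx-Y_{|H_v|}$. For $v=r$, the number of children plus $l(r)$ is $\deg_T(r)$. The same expansion, with $M(x^j)=-c_{j-1}$, gives $M(Q_r)=-\eta_r$.
\end{proof}

\begin{example}
Let $d=3$, and let $Y_k=0$ for $k\ge2$. For the binary trees on $10$ vertices, whose cores are a path and a star, we obtain
\[
\Theta \ = \ (t^2-Y_1)^2 \qquad\text{and}\qquad \Theta \ = \ t^4-3t^2Y_1+Y_1^3 \, ,
\]
respectively. After substituting $t=\delta$ and $Y_1=-\delta^2y_1$, the coefficients of $\delta^4$ are the first two entries of the table in Example~\ref{ex:intro}.
\end{example}

The substitution in this example is an instance of our second degeneration, which lets $t$ approach a root of $c_{d-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
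Paths are determined by their degree sequences, so we assume $d\ge3$. Any tree with the same chromatic symmetric function as $T$ has the same degree sequence. It therefore satisfies the same hypothesis, with the same $d$, $N$, $L$, and exceptional degree (if any). So it suffices to recover $T$ from $X_T$ by a rule that depends only on these data.

The polynomial $c_{d-1}$ has degree $d-2$ and the $d-2$ distinct roots $2\cos(j\pi/(d-1))$, where $1\le j\le d-2$. In particular, $t_0:=2\cos(\pi/(d-1))$ is a simple root. Moreover,
\begin{equation}\label{eq:cheb}
c_{d-2}(t_0)=1 \qquad\text{and}\qquad c_j(t_0)>0 \ \text{ for } 1\le j\le d-2 \, .
\end{equation}
We work over $R=\RR[\delta,y_1,y_2,\dots]$ and put
\[
t \ := \ t_0+\frac{\delta}{c_{d-1}'(t_0)} \, ,\qquad Y_k \ := \ -\delta^{k+1}y_k \, ,
\]
where $y_k$ is set to zero for large $k$, as specified below. Then $c_{d-1}=\delta+O(\delta^2)$ and $c_{d-2}=1+O(\delta)$.

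In the situation of Lemma~\ref{lem:recursion}, we claim that every vertex $v$ of degree $d$ satisfies
\begin{equation}\label{eq:limit}
\eta_v \ = \ \delta^{|H_v|}\,h_{H_v}+O\bigl(\delta^{|H_v|+1}\bigr) \, .
\end{equation}
Assume this for the children of $v$. In~\eqref{eq:eta}, a set $J$ with $|J|\ge2$ contributes $O(\delta^{|H_v|+1})$. Up to the same error, the set $J=\varnothing$ contributes $\delta^{|H_v|}P_{H_v}$, and the set $J=\{u\}$ contributes $\delta^{|H_v|}\,y_{|H_u|}P_{H_v}/h_{H_u}$. By~\eqref{eq:defh}, these terms add up to~\eqref{eq:limit}.

\smallskip
\emph{Suppose that $T$ is regular.}
It is enough to recover $H$, and we may assume $N\ge3$. Set $y_k=0$ for $k\ge N/2$, and root $H$ at a centroid. Every limb containing the root has order at least $N/2$, so Lemma~\ref{lem:recursion} applies. By Lemma~\ref{lem:first} and~\eqref{eq:limit}, the coefficient of $\eps^L\delta^N$ in the image of $(-1)^NX_T$ is $h_H$, with $y_k=0$ for $k\ge N/2$. By~\eqref{eq:defh}, this equals
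\[
\begin{cases}
h_H & \text{if the centroid is unique,}\\
h_A\,h_B & \text{if $H$ has halves $A$ and $B$.}
\end{cases}
\]
Neither expression involves a variable that was set to zero, and $H$, $A$, $B$ have order at least two. By Corollary~\ref{cor:independent}, this coefficient tells us which case occurs, and it determines the rooted tree $H$ or the pair $\{A,B\}$. In both cases it determines $H$.

\smallskip
\emph{Suppose that $T$ has an internal vertex $r$ of degree $d'<d$.}
Set $y_k=0$ for $k\ge N$, and root $H$ at $r$. No full limb contains $r$, so Lemma~\ref{lem:recursion} applies again. In~\eqref{eq:eta} for $v=r$, only $J=\varnothing$ contributes to the lowest power of $\delta$. Hence the coefficient of $\eps^L\delta^{N-1}$ in the image of $(-1)^NX_T$ is
\[
c_{d'-1}(t_0)\prod_Bh_B \, ,
\]
where $B$ runs over the branches of $H$. The constant $c_{d'-1}(t_0)$ is nonzero by~\eqref{eq:cheb}. Corollary~\ref{cor:independent} recovers the branches of order at least two, and $N$ then gives the number of one-vertex branches. This determines the rooted core, and $T$ is obtained by attaching leaves until the root has degree $d'$ and all other vertices of the core have degree $d$.
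\end{proof}


\section{Open Questions}

Both theorems rest on an affine relation among $|C|$, $l(C)$, and $\partial C$. It is natural to ask how far one can go without such a relation.

\begin{enumerate}
\item Does $X_T$ distinguish trees of maximum degree three? Lemma~\ref{lem:first} applies to them, but a limb containing a vertex of degree two receives no weight of its own.
\item Does Theorem~\ref{thm:main} extend to trees in which the exceptional vertex has larger degree than the other internal vertices? This class contains the spiders of~\cite{MMW}.
\item Can one show directly, for some $b\ne0$ and all sufficiently large $a$, that $X_H$ determines $X_{H[a,b]}$? By Theorem~\ref{thm:affine}, this is equivalent to Conjecture~\ref{conj:stanley}.
\end{enumerate}

Our specializations use a number of variables that grows with the tree. Returning to the conjecture of~\cite{BBV}, one may ask whether a single variable suffices.

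\begin{enumerate}
\item[(4)] Does $X_T(q,q^2,q^3,\dots)$, or equivalently the leading coefficient of the $q$-chromatic polynomial, distinguish binary trees?
\end{enumerate}


\begin{thebibliography}{99}

\bibitem{ADOZ}
J.~Aliste-Prieto, A.~de Mier, R.~Orellana, and J.~Zamora, \emph{Marked graphs and the chromatic symmetric function}, SIAM J. Discrete Math. \textbf{37} (2023).

\bibitem{AMZ}
J.~Aliste-Prieto, A.~de Mier, and J.~Zamora, \emph{On the smallest trees with the same restricted $U$-polynomial and the rooted $U$-polynomial}, Discrete Math. \textbf{344} (2021), arXiv:2002.08186.

\bibitem{AZ}
J.~Aliste-Prieto and J.~Zamora, \emph{Proper caterpillars are distinguished by their chromatic symmetric function}, Discrete Math. \textbf{315} (2014), 158--164.

\bibitem{ANRS}
G.~Arunkumar, N.~Narayanan, B.~V.~Raghavendra Rao, and S.~S.~Sawant, \emph{Proper $q$-caterpillars are distinguished by their chromatic symmetric functions}, arXiv:2307.02234.

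\bibitem{Awan}
S.~A.~Awan, \emph{First-derivative chromatic symmetric reconstruction for proper trees}, arXiv:2609.13464.

\bibitem{BBV}
E.~Bajo, M.~Beck, and A.~R.~Vindas-Mel\'endez, \emph{$q$-chromatic polynomials}, arXiv:2403.19573.

\bibitem{BCC}
A.~Bingham, K.~Celano, P.~Commins, R.~Orellana, J.~Pan, and M.~C.~Simone, \emph{Principal specializations of the $t$-chromatic symmetric function}, arXiv:2610.31785.

\bibitem{GOT}
M.~Gonzalez, R.~Orellana, and M.~Tomba, \emph{On the reconstruction of trees from their chromatic symmetric functions}, S\'em. Lothar. Combin. \textbf{93B} (2025), Art.~78.

\bibitem{GM}
G.~Gordon and E.~McMahon, \emph{A greedoid polynomial which distinguishes rooted arborescences}, Proc. Amer. Math. Soc. \textbf{107} (1989), 287--298.

\bibitem{HJ}
S.~Heil and C.~Ji, \emph{On an algorithm for comparing the chromatic symmetric functions of trees}, Australas. J. Combin. \textbf{75} (2019), 210--222.

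\bibitem{Liu}
P.~Liu, \emph{A tree distinguishing polynomial}, Discrete Appl. Math. \textbf{288} (2021), 1--8.

\bibitem{LS}
M.~Loebl and J.-S.~Sereni, \emph{Isomorphism of weighted trees and Stanley's isomorphism conjecture for caterpillars}, Ann. Inst. Henri Poincar\'e D \textbf{6} (2019), 357--384.

\bibitem{LW}
N.~A.~Loehr and G.~S.~Warrington, \emph{A rooted variant of Stanley's chromatic symmetric function}, Discrete Math. \textbf{347} (2024), arXiv:2206.05392.

\bibitem{MMW}
J.~L.~Martin, M.~Morin, and J.~D.~Wagner, \emph{On distinguishing trees by their chromatic symmetric functions}, J. Combin. Theory Ser.~A \textbf{115} (2008), 237--253.

\bibitem{OS}
R.~Orellana and G.~Scott, \emph{Graphs with equal chromatic symmetric functions}, Discrete Math. \textbf{320} (2014), 1--14.

\bibitem{OT}
R.~Orellana and M.~Tomba, \emph{Proper implies improper for the chromatic symmetric function}, arXiv:2611.18940.

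\bibitem{Stanley}
R.~P.~Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem{WYZ}
Y.~Wang, X.~Yu, and X.-D.~Zhang, \emph{A class of trees determined by their chromatic symmetric functions}, arXiv:2308.03980.

\bibitem{Zeng}
Z.~Zeng, \emph{Multiplicity-isolated cores and chromatic symmetric reconstruction of trees}, arXiv:2608.18179.

\end{thebibliography}

\end{document}
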